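\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\setlist[enumerate,1]{leftmargin=*,label={\textnormal{(\roman*)}},topsep=0.5ex}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\epsilon}

\title{Approximation Schemes for Monotone Moldable Jobs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization for $n$ monotone moldable jobs on $m$ identical processors, where the processing times are given by an oracle. Jansen and Land gave a $(\frac32+\eps)$-approximate algorithm whose running time is linear in~$n$, and asked whether the problem has an efficient polynomial time approximation scheme (EPTAS).

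We answer this question with a $(1+\eps)$-approximate algorithm of running time $2^{\eps^{-2}\polylog(1/\eps)}+n\,\eps^{-1}\polylog(1/\eps)\,(\log\log m)^2$. We also give an EPTAS, again linear in~$n$, for the variant in which every job needs consecutive processors. For this variant not even a PTAS was known.
\end{abstract}

\section{Introduction}

A moldable job lets the scheduler decide how many processors it receives. This number is fixed when the job starts, and the job then runs without interruption. An instance consists of $n$ jobs and $m$ identical processors, and job~$j$ takes time $t_j(k)>0$ on $k\in\{1,\dots,m\}$ processors. The jobs are \emph{monotone} if $t_j(k)$ is non-increasing and the work $k\,t_j(k)$ is non-decreasing in~$k$. A schedule specifies a starting time and a processor count for each job such that at most $m$ processors are busy at any time. In a \emph{contiguous} schedule, each job must moreover own a block of consecutive processors. We minimize the makespan, and write $\OPT$ for the optimum of the variant under discussion.

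As in~\cite{JL}, an oracle returns $t_j(k)$ in constant time, so $m$ may be exponential in the input length. Running times count oracle calls and arithmetic operations. Logarithms are binary, and $\log\log m$ is to be read as $1$ when $m<4$. An \emph{EPTAS} computes a schedule of makespan at most $(1+\eps)\OPT$ in time $f(1/\eps)$ times a fixed polynomial in the input length, for a computable function~$f$.

\paragraph*{Previous Results}

Mouni\'e, Rapine, and Trystram~\cite{MRT} obtained the ratio $\frac32+\eps$ in time $O(nm\log\frac1\eps)$. Jansen and Land~\cite{JL} achieved this ratio in time linear in $n$ and polylogarithmic in~$m$, and Grage, Jansen, and Ohnesorge~\cite{GJO} made their algorithm faster. Wu, Zhang, and Chen~\cite{WZC} removed the~$\eps$. More recently, Jansen and Ohnesorge~\cite{JO} reached $1.4593+\eps$, and Edler, Jansen, and Ohnesorge~\cite{EJO} reached $1.4353+\eps$. These two bounds hold in both variants and take time $O(nm\log\frac1\eps)$.

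Approximation schemes are known in three situations. For constant~$m$, Jansen and Porkolab~\cite{JP} gave one with linear running time. For $m\ge 8n/\eps$ there is an FPTAS~\cite{JL}. For $m$ polynomial in~$n$, Jansen and Th\"ole~\cite{JT} gave a PTAS for the non-contiguous variant. The last two results combine to a PTAS for all~$m$, but the degree of its running time grows super-exponentially in $1/\eps$ (see~\cite{JO}). The existence of an EPTAS was left open in~\cite{JL}. For contiguous schedules the best known ratio is $\frac54+\eps$, by an algorithm of Jansen and Rau~\cite{JR} that is polynomial in $n$ and $m$ for fixed~$\eps$. The existence of a PTAS is stated as open in~\cite{JO}.

\paragraph*{Our Contribution}

We resolve both questions; see Table~\ref{tbl:results} for a comparison. In Section~\ref{sec:general} we prove the main result.

\begin{theorem}\label{thm:main}
For each $\eps\in(0,\frac12]$ there is a $(1+\eps)$-approximate algorithm for scheduling monotone moldable jobs with running time
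\[
  2^{O(\eps^{-2}\log^9(1/\eps))}+O\bigl(n\log\log m\,\bigl(\tfrac1\eps\log^4\tfrac1\eps+\log\log m\bigr)\bigr).
\]
\end{theorem}

Section~\ref{sec:contiguous} treats contiguous schedules.

\begin{theorem}\label{thm:contiguous}
There is a computable function $f$ such that, for each $\eps\in(0,\frac12]$, contiguous scheduling of monotone moldable jobs has a $(1+\eps)$-approximate algorithm with running time
\[
  f(1/\eps)+O\bigl(n\log\log m\,\bigl(\tfrac1{\eps^2}\log^2\tfrac1\eps+\log\log m\bigr)\bigr).
\]
\end{theorem}

\begin{table}
\caption{Algorithms for monotone moldable jobs. Here $g$ stands for various functions of $1/\eps$ alone. The marked algorithms can be adapted to the contiguous variant, see~\cite{EJO}.}
\label{tbl:results}
\centering\small
\begin{tabular}{llll}
\toprule
Ratio & Running time & Contiguous & Reference\\
\midrule
$\frac32+\eps$ & $n\eps^{-3}\polylog(m/\eps)$ & yes$^*$ & \cite{JL}\\
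$\frac32+\eps$ & $n\eps^{-1}\polylog(m/\eps)$ & yes$^*$ & \cite{GJO}\\
$1.4353+\eps$ & $O(nm\log\frac1\eps)$ & yes & \cite{EJO}\\
$\frac54+\eps$ & $O(n\log n)\,m^{g}$ & yes & \cite{JR}\\
$1+\eps$ & $n^{g}\polylog m$ & no & \cite{JT,JL}\\
\midrule
$1+\eps$ & $2^{\eps^{-2}\polylog(1/\eps)}+g\,n(\log\log m)^2$ & no & Theorem~\ref{thm:main}\\
$1+\eps$ & $f(1/\eps)+g\,n(\log\log m)^2$ & yes & Theorem~\ref{thm:contiguous}\\
\bottomrule
\end{tabular}
\end{table}

Both algorithms are deterministic. Section~\ref{sec:limits} shows that monotony cannot be dropped, and that the dependence on $1/\eps$ must be essentially exponential. We do not determine it exactly: the exponent in Theorem~\ref{thm:main} is roughly $\eps^{-2}$, whereas the lower bound is roughly $\eps^{-1}$. The function $f$ in Theorem~\ref{thm:contiguous} is enormous.

Several of our tools are known. Compression of wide jobs is due to Jansen and Land~\cite{JL}, and geometric sets of processor counts were used in~\cite{JL,GJO}. Rounding of starting times and the removal of a sparse range of sizes are standard for this problem~\cite{JT,JR}. Guessing the support of a mixed integer program follows Jansen~\cite{J10}, and our rounding of fractional assignments is a form of that of Shmoys and Tardos~\cite{ST}.

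We add three structural arguments. The first uses monotony to reduce the number of time scales to $\polylog(1/\eps)$, where the usual argument needs more than $1/\eps$ of them. The second uses the space freed by compression to leave only $\polylog(1/\eps)$ scales of processor counts for each processing time. The third permutes the processors of a contiguous schedule so that it falls into a bounded number of boxes.

\section{Limits of Approximation Schemes}
\label{sec:limits}

The problem is strongly NP-hard~\cite{JL}, so we cannot expect an FPTAS. Two further limits follow directly from known results.

\begin{proposition}\label{prop:limits}
The following holds in both variants.
\begin{enumerate}
\item Unless the Exponential Time Hypothesis fails, there is no approximation scheme for monotone jobs with running time $2^{O((1/\eps)^{1-\delta})}+n^{O(1)}$ for any $\delta>0$, even if $m\le n$.
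\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no EPTAS for moldable jobs whose work need not be monotone, even if all $t_j(k)$ are listed explicitly.
\end{enumerate}
\end{proposition}

\begin{proof}
Jobs with constant $t_j$ are monotone, and scheduling them is the problem $P\|C_{\max}$. For this problem (i) was proved by Chen, Jansen, and Zhang~\cite{CJZ}.

For (ii), packing items into $b$ bins of capacity $m$ is W[1]-hard with parameter~$b$, even if all numbers are unary~\cite{JKMS}. Turn an item of size $a$ into a job that takes time $1$ on at least $a$ processors and time $b+1$ on fewer. A packing gives a contiguous schedule of makespan~$b$. Conversely, in a schedule of makespan less than $b+1$, the jobs that start in $[i,i+1)$ all run just before time $i+1$, so they fit into one bin. An EPTAS with $\eps=1/(b+1)$ would therefore decide the instance.
\end{proof}

\section{Rounding and Job Types}
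\label{sec:rounding}

This section collects the steps that both algorithms share. We assume that $E=1/\eps$ is a power of two and exceeds a suitable absolute constant, and we set $L=\log E$. We will achieve the ratio $1+O(\eps)$, which suffices after rescaling~$\eps$.

\subsection{Known Tools}

We view a job as a rectangle. Its \emph{width} is a number of processors, its \emph{length} is an amount of time, and its \emph{area} is their product. We use the following results.

\begin{enumerate}[label=\textnormal{(T\arabic*)}]
\item\label{t:fptas} For $m>8n/\eps$ there is a $(1+\eps)$-approximate algorithm with running time $O(n(L+\log\log m)^2)$~\cite[Theorem~1]{GJO}. It starts all jobs at time~$0$, so its schedule is contiguous.
\item\label{t:milp} A mixed integer linear program with $p\ge1$ integer variables and encoding length $s$ can be solved in time $p^{O(p)}s^{O(1)}$~\cite{Lenstra,Kannan}.
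\item\label{t:support} A non-negative integer combination of vectors in $\{0,\dots,M\}^d$ is a non-negative integer combination of at most $2d\log(4dM)$ of them~\cite{ES}.
\item\label{t:nfdh} The shelf algorithm NFDH schedules rectangles of total area $A$, width at most $c$, and length at most $h$ contiguously on $c$ processors in time $2A/c+h$~\cite{CGJT}. If all widths are at most $1+\eps c$, it needs time at most $A/((1-\eps)c)+h$.
\end{enumerate}
For the last statement, note that NFDH sorts by non-increasing length. Each shelf except the last has at most $\eps c$ unused processors, so its area is at least $(1-\eps)c$ times the length of the next shelf.

By~\ref{t:fptas} we assume from now on that $m\le 8n/\eps$. For $r\ge1$ we have $(\log 4m)^r\le (O(r))^r m^{1/4}$. Together with $x\sqrt n\le x^2+n$, this gives for all $K\ge1$
\begin{equation}\label{eq:absorb}
  K\,(\log 4m)^r(\log 2n)^{O(1)}\le \bigl(KE(2r)^r\bigr)^{O(1)}+O(n).
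\end{equation}

We estimate the optimum in the manner of~\cite{LT,GJO}. The value $\omega=\max(\max_j t_j(m),\frac1m\sum_j t_j(1))$ satisfies $\omega\le\OPT\le m\omega$. To test a value~$d$, allot to each job the least power of two $k\le m$ with $t_j(k)\le2d$. Accept if these numbers exist and the total work is at most~$md$. By monotony every $d\ge\OPT$ is accepted, and by~\ref{t:nfdh} acceptance implies $\OPT\le4d$. Binary search over the values $2^i\omega$ thus finds $d$ with $d/2\le\OPT\le4d$ in time $O(n(\log\log m)^2)$. After scaling the time axis,
\[
  \tfrac18\le\OPT\le1 ,
\]
and it suffices to reach makespan $\OPT+O(\eps)$. As $\eps$ is small, all makespans of this form that occur below are at most~$2$.

\subsection{Aligned Layouts}

A \emph{layout} reserves for each job $j$ a rectangle of some width $k$ on a half-open time interval of length at least $t_j(k)$. The \emph{load} of a set of rectangles at time $t$ is the total width of those whose interval contains~$t$. The load of a layout must never exceed~$m$. In a contiguous layout the rectangles also own consecutive processors and do not overlap.

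By monotony, a rectangle of width $k$ and length $\ell$ that is large enough for a job can be \emph{narrowed}: for each $k'\le k$, width $k'$ and length $k\ell/k'$ are large enough as well. Narrowing preserves the area. In particular, the area is at least $t_j(1)$.

The \emph{grid} is the set of numbers $a2^i$ with $a\in\{E,\dots,2E-1\}$ and $i\in\mathbb Z$. It contains all powers of two and all positive integers below~$2E$. Rounding a number up or down to the grid changes it by at most an $\eps$-fraction, and keeps integers integral. An interval of length $a2^i$ is \emph{aligned} if it starts at a multiple of~$2^i$. We often use the following fact: if $x$ is a power of two, then grid numbers that are at least~$x$, and endpoints of aligned intervals of length at least~$x$, are multiples of~$\eps x$.

A layout is aligned if all its intervals are. To \emph{align} a layout, stretch the time axis by the factor $1+3\eps$. An interval of original length $t$ then contains an aligned interval of length in $[t,(1+\eps)t]$, because $(1+\eps)^2\le1+3\eps$.

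Each algorithm fixes a power of two $\lambda$ that depends only on~$\eps$. A job is \emph{tiny} if $t_j(1)<\lambda$. We greedily partition the tiny jobs into groups of total sequential time in $[\lambda,2\lambda)$, padding the last group to $\lambda$ if necessary. Each group becomes one \emph{glued} job with this time as its constant processing time. A schedule for the resulting \emph{glued instance} yields one for the original jobs. The symbol $\OPT$ always refers to the original instance.

\begin{lemma}\label{lem:filler}
Let $\nu\ge2\lambda$. A rectangle of width $k$ and length $\ell\le\eps\nu$ that belongs to a non-tiny job can be narrowed to a width of at most $1+\eps k$ and a length in $[\lambda,\nu]$.
\end{lemma}

\begin{proof}
Take $k'=\lceil k\ell/\nu\rceil$, so that $k'\le k$ and $k'\le1+\eps k$. The new length $k\ell/k'$ is at most~$\nu$. If $k'\ge2$, it exceeds $\nu/2$. If $k'=1$, it is at least $t_j(1)\ge\lambda$.
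\end{proof}

We call these narrowed rectangles \emph{fillers}. The glued jobs, with width~$1$, also count as fillers.

\subsection{Compression and Containers}

Let $\Gamma$ be the set of grid numbers in $\{1,\dots,m\}$, and $\Lambda$ the set of grid numbers in $[\lambda,2]$. A rectangle is \emph{wide} if its width $k$ is at least~$E$, and \emph{narrow} otherwise. For a wide rectangle, the \emph{compressed width} $k^-$ is the largest element of $\Gamma$ not exceeding $(1-4\eps)k$. For a narrow one we set $k^-=k$. In the first case $k^-\ge(1-\eps)(1-5\eps)k\ge(1-6\eps)k$. Define
\[
  \sigma=\frac1{1-6\eps},\qquad \gamma_j(\ell)=\min\{k\in\Gamma : t_j(k)\le\sigma\ell\},
\]
with $\min\emptyset=\infty$. If job $j$ has a rectangle of width $k$ and length~$\ell$, monotony gives
\begin{equation}\label{eq:compress}
  \gamma_j(\ell)\le k^-.
\end{equation}

The \emph{type} of a job is the vector $(\gamma_j(\ell))_{\ell\in\Lambda}$. There are at most $(|\Gamma|+1)^{|\Lambda|}$ types, where $|\Gamma|=O(E\log 2m)$. Binary search finds the types of all jobs of the glued instance in time
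\begin{equation}\label{eq:types}
  O\bigl(n|\Lambda|(L+\log\log m)\bigr).
\end{equation}
We write $n_\tau$ for the number of jobs of type~$\tau$, and $\gamma_\tau$ for their common function.

Our algorithms place \emph{containers} of two kinds. A \emph{seat} of width $k\in\Gamma$ and length $\ell$ holds one job with $\gamma_j(\ell)\le k$. A \emph{bin} of integral width $c$ and length $\ell$ holds jobs side by side, provided that their values $\gamma_j(\ell)$ sum to at most~$c$. If containers within $[0,H)$ hold all jobs, stretching the time axis by $\sigma$ gives a schedule of makespan at most~$\sigma H$.

Bins are grouped into \emph{pools}. A pool $\pi$ consists of $r\ge1$ bins of a common length $\ell_\pi$ and widths $c_1,\dots,c_r$, together with an integer threshold~$\kappa_\pi$. Its \emph{capacity} is $C_\pi=\sum_i(c_i-2\kappa_\pi)$. Given pools and $n_{k,\ell}$ seats of each width $k$ and length~$\ell$, the \emph{assignment program} is
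\begin{equation}\label{eq:lp}
\begin{aligned}
  \textstyle\sum_{k,\ell}y_{\tau,k,\ell}+\sum_\pi z_{\tau,\pi}&=n_\tau &&\text{for each type }\tau,\\
  \textstyle\sum_\tau y_{\tau,k,\ell}&\le n_{k,\ell}&&\text{for all }k,\ell,\\
  \textstyle\sum_\tau\gamma_\tau(\ell_\pi)\,z_{\tau,\pi}&\le C_\pi&&\text{for each pool }\pi.
\end{aligned}
\end{equation}
The variables are non-negative reals. The variable $y_{\tau,k,\ell}$ exists only if $\gamma_\tau(\ell)\le k$, and $z_{\tau,\pi}$ only if $\gamma_\tau(\ell_\pi)\le\kappa_\pi$.

\begin{lemma}\label{lem:assign}
If \eqref{eq:lp} is feasible, all jobs fit into the containers. An assignment can be found in time $O(n)$ plus a polynomial in the size of \eqref{eq:lp} and the number of bins.
\end{lemma}

\begin{proof}
Let $(y,z)$ be a solution. For each pool, number its admissible types $1,2,\dots$ by non-increasing $\gamma_\tau(\ell_\pi)$. Replace its capacity constraint by the constraints
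\[
  \textstyle\sum_{\tau\le h}z'_{\tau,\pi}\le\bigl\lceil\sum_{\tau\le h}z_{\tau,\pi}\bigr\rceil\qquad\text{for all }h
\]
on new variables $(y',z')$. This is a flow problem with integral capacities, in which each pool is a path that type $\tau$ enters at the $\tau$-th node. It is feasible, so it has an integral solution. Each prefix sum of $z'$ exceeds that of $z$ by less than~$1$. By summation by parts, the jobs sent to $\pi$ have total width at most $C_\pi+\kappa_\pi$.

Pack them into the $r$ bins by next-fit. If the bins ran out, bin $i$ would contain more than $c_i-\kappa_\pi$ for each~$i$. The total would then exceed $C_\pi+r\kappa_\pi$, a contradiction.
\end{proof}

\section{An EPTAS with a Single Exponential Term}
\label{sec:general}

In this section we prove Theorem~\ref{thm:main}. We first show that few different lengths suffice. We then describe a near-optimal layout by a \emph{plan} of small size, and finally show how to check a plan.

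\subsection{Removing the Very Short Rectangles}

\begin{lemma}\label{lem:scales}
There is a power of two $\lambda=2^{-O(L^3)}$, depending only on~$\eps$, such that the glued instance has an aligned layout of makespan $\OPT+O(\eps)$ in which all lengths are at least~$\lambda$.
\end{lemma}

The usual approach is to find a range of lengths with total area $O(\eps m)$ and to move these jobs to the end. This may require $1/\eps$ attempts. We only ask for a range whose area is a small \emph{constant} fraction of the space left by the longer jobs, and pack the range into that space. Wide jobs need wide space, so the condition must hold for all widths at once.

\begin{proof}
Set $\theta_s=\eps^{5s}$, $S=101(L+1)^2$, and $\lambda=\theta_{S+2}$. Align an optimal schedule, and let $H\le\OPT+4\eps$ be a multiple of $\eps$ that bounds its makespan.

\emph{Choosing a scale.}
Let $F_s(t)$ be $m$ minus the load of the rectangles of length at least~$\theta_s$. For each power of two $b\le m$ define
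\[
  \Phi_b(s)=\int_0^H(F_s(t)-b+1)^+\,dt,\qquad D_b(s)=\Phi_b(s)-\Phi_b(s+1),
\]
where $x^+=\max(x,0)$. With $c_b=(F_s-b+1)^+$ we have
\begin{equation}\label{eq:drop}
  D_b(s)=\int_0^H\min(c_b,\,F_s-F_{s+1})\,dt .
\end{equation}
We claim that some $s\in\{0,\dots,S\}$ satisfies
\begin{equation}\label{eq:good}
  D_b(s)\le\tfrac1{144}\Phi_b(s)+2\eps m\qquad\text{for all }b.
\end{equation}

Call $s$ bad for $b$ if $D_b(s)>\frac1{144}\Phi_b(s)+\eps m$. In this case $\Phi_b(s)>\eps m$ and $\Phi_b(s+1)<\frac{143}{144}\Phi_b(s)$. Since $\Phi_b$ is non-increasing and at most~$2m$, at most $101(L+1)$ indices are bad for~$b$. At most $L+1$ values of $b$ satisfy $b=1$ or $b>\eps m$, so some $s\le S$ is bad for none of them. For the remaining $b$ we have $D_b(s)\le D_1(s)$ and $\Phi_1(s)\le\Phi_b(s)+2\eps m$. This proves \eqref{eq:good}.

Fix this $s$, write $\Phi_b=\Phi_b(s)$ and $D_b=D_b(s)$, and set
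\[
  \theta=\eps^2\theta_s,\qquad u=\eps\theta,\qquad \nu=\eps u,\qquad \mu=\eps\nu=\theta_{s+1}.
\]
Rectangles of length at least $\theta$ are \emph{kept} in place. We take out the \emph{middle} rectangles, of length in $[\mu,\theta)$, and the \emph{fine} rectangles, of length below~$\mu$.

\emph{Finding room for the middle rectangles.}
Divide $[0,H)$ into windows of length $16\theta$. The function $F_s$ changes only at multiples of $\eps\theta_s=E\theta$, so $F_s$ and $c_b$ are constant on each window. The \emph{core} of a window is its middle half. Let $R(t)$ be the load of the rectangles of length in $[\theta,\theta_s)$, and let $R_W$ be its maximum on the core of window~$W$. The kept rectangles leave $a_W=F_s-R_W$ processors free throughout this core.

Suppose that the maximum is attained at time~$t$. Every rectangle counted in $R(t)$ extends at least $\theta/2$ to one side of~$t$. On one of the two sides we therefore have $R\ge R_W/2$ for a period of length $\theta/2$, and so
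\[
  \int_W\min(c_b,R)\,dt\ge\tfrac\theta4\min(c_b,R_W).
\]
Since $R\le F_s-F_{s+1}$, equation~\eqref{eq:drop} yields
\begin{equation}\label{eq:room}
  \sum_W8\theta\,(a_W-b+1)^+=\sum_W8\theta\,\bigl(c_b-\min(c_b,R_W)\bigr)\ge\tfrac12\Phi_b-32D_b .
\end{equation}

A middle rectangle of width $k$ has \emph{class}~$b$, a power of two, if $2b-1\le k\le4b-2$. Let $r(t)$ be the original load of the middle rectangles of class at least~$b$. If $r(t)>0$, then $F_s(t)\ge r(t)\ge2b-1$, and hence $c_b(t)\ge r(t)/2$. Also $r\le F_s-F_{s+1}$. By~\eqref{eq:drop},
\begin{equation}\label{eq:area}
  \text{the middle rectangles of class at least $b$ have total area at most $2D_b$.}
\end{equation}

\emph{Re-adding the middle rectangles.}
Narrow each rectangle of class $b$ to width~$b$. Its length is then below $4\theta$. A \emph{lane} of class $b$ consists of $b$ free processors during one core. We treat the classes in decreasing order, and stack the rectangles of a class in its current lane, beginning at the start of the core. When a rectangle does not fit, we open a new lane in any core that still has $b$ free processors. If there is none, we set the rectangle aside.

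Every lane except the last of each class is more than half full. These last lanes have total area at most $16\theta m$. Suppose that something is set aside, and let $b$ be the smallest class for which this happens. After class~$b$, each core has fewer than $b$ free processors. Comparing the area of the lanes at this point with \eqref{eq:room} and \eqref{eq:area}, we get
\[
  \tfrac12\Phi_b-32D_b\le4D_b+16\theta m .
\]
By \eqref{eq:good}, this implies $\Phi_b\le288\eps m+64\theta m$. All rectangles set aside have class at least~$b$, so their area is at most $2D_b\le2\Phi_b=O(\eps m)$.

\emph{Re-adding the fine rectangles.}
Extend each stack to the next multiple of~$u$. This takes at most an $\eps/8$-fraction of its lane, and so an area of at most $\eps m$ overall. Let $Q(t)$ be the number of processors that are used neither by kept rectangles nor by extended stacks. The function $Q$ changes only at multiples of~$u$, and its integral is at least the area of the fine rectangles minus~$\eps m$.

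The rectangles of tiny jobs have length below $2\lambda\le\mu$, so they are fine. Replacing them by the glued jobs adds an area of at most~$\lambda$. Apply Lemma~\ref{lem:filler} to the other fine rectangles. All fillers have width at most $1+\eps m$ and length in $[\lambda,\nu]$.

Now go through the periods $[iu,(i+1)u)$. During the first $u-\nu$ time units of a period, start a remaining filler whenever one fits. It ends within the period. If some filler is left at the end, at most $\eps m$ processors were idle at each of these times. The area placed is then at least $(1-\eps)\int Q-2\eps m$. Hence the remaining fillers have area $O(\eps m)$, and we set them aside too.

Everything set aside has length at most $4\theta\le\eps$. By \ref{t:nfdh} it can be appended in time $O(\eps)$. All lengths are now at least~$\lambda$, and aligning the layout preserves this.
\end{proof}

\subsection{Reducing the Number of Shapes}

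Fix $\lambda$ as in Lemma~\ref{lem:scales}, so that $|\Lambda|=O(EL^3)$. Let $T$ be the number of aligned intervals in $[0,2]$ with length in~$\Lambda$. Their endpoints are multiples of $\eps\lambda$, so $T\le2E|\Lambda|/\lambda$. Let $Z$ be the least power of two with $Z\ge12E|\Lambda|/\lambda$. Then
\[
  Z\ge\max(6T,\,2E,\,2|\Lambda|)\qquad\text{and}\qquad\log Z=O(L^3).
\]
A length is \emph{long} if it is at least~$\eps$, and \emph{short} otherwise. We divide the time axis into \emph{slots} of length~$\eps^2$. Each long aligned interval is a union of slots.

A rectangle is \emph{hard} if it is long and narrow, and \emph{soft} otherwise. Hard rectangles can neither be compressed nor moved to the end, so an integer program will treat them exactly. Soft rectangles will be replaced by containers of few shapes.

Let $B^*$ be the least power of two with $B^*\ge m$. Let $d=E\,|\Lambda\cap[\eps,2]|+2E^2$ and $p=2d\log(4dE)$. Then $d=O(E^2L)$ and $p=O(E^2L^2)$.

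\begin{definition}
A \emph{plan} consists of the following data.
\begin{enumerate}
\item A horizon $H\le2$ that is a multiple of~$\eps$.
\item For each $\ell\in\Lambda$, a power of two $B_\ell\in[1,B^*]$. We set $g_\ell=B_\ell/Z^2$, $\kappa_\ell=B_\ell/Z^4$, and $e_\ell=\max(1,\eps\kappa_\ell)$.
\item The \emph{soft containers}. For each $\ell\in\Lambda$ and $k\in\Gamma\cap(\kappa_\ell,B_\ell]$, there is a number of at most $Z^5$ seats of width $k$ and length~$\ell$. If $\kappa_\ell\ge1$, there is also a pool with threshold $\kappa_\ell$ that has at most $Z^5$ bins of width $g_\ell$ and length~$\ell$.
\item For each slot in $[0,H)$, a budget $P=P'+P''\le m$. Here $P'\in\Gamma\cup\{0\}$, and $P''\ge0$ is a multiple of $\max(1,\eps B^*/Z^4)$.
\item A set $X$ of at most $p$ pairs $(k,I)$, where $k\in\Gamma$, $k<E$, and $I\subseteq[0,H)$ is a long aligned interval.
\end{enumerate}
The plan is \emph{valid} if it satisfies two conditions.
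\begin{enumerate}[label=\textnormal{(V\arabic*)}]
\item\label{v:soft} The soft containers can be put on aligned intervals of their lengths in $[0,H)$ such that their load respects the budget of each slot, and each single interval of length $\ell$ receives total width at most~$B_\ell$.
\item\label{v:hard} There are integers $x_{k,I}\ge0$ for $(k,I)\in X$ with two properties. For each slot with budget~$P$, the sum of $k\,x_{k,I}$ over the pairs whose interval contains the slot is at most $m-P$. And \eqref{eq:lp} is feasible for the soft containers together with $x_{k,I}$ further seats of width $k$ and length $|I|$ for each pair.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:assign}, a valid plan gives a schedule of makespan at most~$\sigma H$. Note that the width of a soft container of length $\ell$ is an integral grid number above the power of two~$\kappa_\ell$. It is therefore a multiple of~$e_\ell$.

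\begin{lemma}\label{lem:plan}
There is a valid plan with $H\le\OPT+O(\eps)$.
\end{lemma}

\begin{proof}
Take the layout of Lemma~\ref{lem:scales}. Round its makespan up to a multiple $H_0$ of~$\eps$, and let $H=H_0+\eps$. For an aligned interval~$I$, let $c_I$ be the total width of the soft rectangles whose interval is~$I$. For short $\ell$ set $B_\ell=B^*$. For long $\ell$ let $B_\ell$ be the least power of two that is at least~$1$ and at least $\max_{|I|=\ell}c_I$.

\emph{Soft containers.}
Consider an interval $I$ of length~$\ell$. Replace each soft rectangle on $I$ with $k^->\kappa_\ell$ by a seat of width~$k^-$. The jobs of the other soft rectangles go to the pool of length~$\ell$; such jobs exist only if $\kappa_\ell\ge1$. If their compressed widths sum to~$s_I$, put $\lfloor s_I/g_\ell\rfloor$ bins on~$I$.

For each $\ell$ with $\kappa_\ell\ge1$ we add $6T$ extra bins. Their total width is $6Tg_\ell\le B_\ell/Z$. If $\ell$ is short, put them on $[H_0,H_0+\ell)$. The load after time $H_0$ is then at most $|\Lambda|B^*/Z\le m$. If $\ell$ is long, put them on an interval $I$ of length $\ell$ with maximum~$c_I$. There they need width at most $2c_I/Z\le\eps c_I$.

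Long soft rectangles are wide, so compression has freed at least $4\eps c_I$ processors on each long interval~$I$. Thus the containers on such an interval have total width at most $(1-3\eps)c_I$. In all cases an interval of length $\ell$ receives width at most $B_\ell$, and hence at most $Z^4$ containers. Since $T\le Z$, the bounds in (iii) hold.

We check that the pools are large enough. Fix~$\ell$ with $\kappa_\ell\ge1$, drop the index, and let $N=\sum_{|I|=\ell}\lfloor s_I/g\rfloor$. Then $N\le TZ^2$, so $\kappa N\le Tg$. The capacity of the pool is
\[
  (N+6T)(g-2\kappa)\ge Ng-2Tg+3Tg=(N+T)g\ge\sum_{|I|=\ell}s_I .
\]
Give each hard rectangle a seat of its own width. By \eqref{eq:compress}, the assignment described so far solves~\eqref{eq:lp}.

\emph{Budgets.}
In each slot, let $P'$ be the load of the long soft containers, rounded up to the grid if it is positive. Since $(1+\eps)(1-3\eps)\le1$, this is at most the load of the long soft rectangles. Let $P''$ be the maximum load of the short containers in the slot. It is a multiple of $\max(1,\eps B^*/Z^4)$. Before time $H_0$, the load of the short containers never exceeds that of the short rectangles. Hence $P'+P''$ plus the load of the hard seats is at most~$m$ in every slot, and \ref{v:soft} holds.

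\emph{Hard seats.}
Associate a vector with a hard seat of width $k$ on~$I$. It has entry $1$ in a coordinate for the pair $(k,|I|)$, and entry $k$ in a coordinate for each slot in~$I$. There are at most $d$ coordinates, and all entries are at most~$E$. By~\ref{t:support}, we can obtain the same sum of vectors with at most $p$ different pairs $(k,I)$. This changes neither the number of seats of each shape nor the load in any slot. These pairs form~$X$, and \ref{v:hard} holds.
\end{proof}

\subsection{Checking a Plan}

For each length, $\Gamma\cap(\kappa_\ell,B_\ell]$ has $O(E\log Z)$ elements. So a plan has $O(E^2L^6)$ shapes of soft containers, and there are
\begin{equation}\label{eq:counts}
  Z^{O(E^2L^6)}=2^{O(E^2L^9)}
\end{equation}
ways to choose their numbers.

\begin{lemma}\label{lem:dp}
In time $2^{O(E^2L^9)}$ we can decide \ref{v:soft} and find a placement if there is one.
\end{lemma}

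\begin{proof}
We use a dynamic program that sweeps $[0,H)$ in at most $Z$ steps of length $\eps\lambda$. A state records how many containers of each shape are still unplaced. For each aligned interval with length in $\Lambda$ that contains the current step, it also records the total width placed on that interval.

For each $\ell$, fewer than $2E$ aligned intervals of length $\ell$ contain a given step. The width on such an interval is a multiple of $e_\ell$ and at most $B_\ell\le Z^5e_\ell$. The second part of the state therefore has $Z^{O(E|\Lambda|)}$ possible values. The first part is bounded by~\eqref{eq:counts}.

A transition forgets the intervals that have ended and chooses the containers that start with the next step. It is allowed if their intervals are aligned and lie in $[0,H)$, the bounds $B_\ell$ hold, and the recorded widths sum to at most the budget. Condition \ref{v:soft} holds exactly if a state without unplaced containers is reachable.
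\end{proof}

Condition \ref{v:hard} is a mixed integer program with at most $p$ integer variables. By~\ref{t:milp}, it can be solved in time $2^{O(E^2L^3)}$ times a polynomial in the number of types, $|\Gamma|$, $|\Lambda|$, and $\log(nm)$.

\subsection{Putting it Together}

\begin{algorithm}[ht]
\lIf{$m>8n/\eps$}{\Return the schedule of \ref{t:fptas}}
Scale the instance such that $\frac18\le\OPT\le1$\;
Glue the tiny jobs and compute the type of each job\;
\For{each plan, in order of non-decreasing $H$}{
  \If{\ref{v:soft} and \ref{v:hard} hold}{
    Assign the jobs to the containers by Lemma~\ref{lem:assign}\;
    \Return the resulting schedule, stretched by $\sigma$\;
  }
}
\caption{EPTAS for monotone moldable jobs}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:plan}, Algorithm~\ref{alg:main} returns a schedule of makespan $\OPT+O(\eps)$.

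We count the plans. There are at most $2E$ horizons and $(\log4m)^{|\Lambda|}$ choices of the numbers~$B_\ell$. The soft containers are counted in~\eqref{eq:counts}. Each of the at most $2E^2$ slots has at most $(|\Gamma|+1)(Z^5+1)$ budgets, and there are $Z^{O(p)}$ sets~$X$. Enumerating and checking all plans thus takes time
\[
  2^{O(E^2L^9)}\,(\log4m)^{O(E^2+EL^3)}\,(\log2n)^{O(1)},
\]
which is $2^{O(E^2L^9)}+O(n)$ by~\eqref{eq:absorb}. The same bound covers the single application of Lemma~\ref{lem:assign}, where we create only those hard seats that receive a job. It remains to add the time for \ref{t:fptas}, for the estimate of $\OPT$, and for the types. By \eqref{eq:types} and $|\Lambda|=O(EL^3)$, this is $O(n\log\log m\,(EL^4+\log\log m))$.
\end{proof}

\section{An EPTAS for Contiguous Schedules}
\label{sec:contiguous}

We now prove Theorem~\ref{thm:contiguous}. All layouts in this section are contiguous. We show that the number of boxes needed for a near-optimal layout depends only on~$\eps$. The difficulty is that narrow rectangles cannot be compressed and may interlock along the entire row of processors, so there may be no place to cut the layout.

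\subsection{Removing the Very Short Rectangles}

Here we do not optimize the dependence on~$\eps$, and the usual argument suffices.

\begin{lemma}\label{lem:scales-c}
For $\lambda=\eps^{3E+6}$, the glued instance has an aligned contiguous layout of makespan $\OPT+O(\eps)$ in which all lengths are at least~$\lambda$.
\end{lemma}

\begin{proof}
Align an optimal schedule, and let $\theta_s=\eps^{3s}$. For some $s\in\{1,\dots,E\}$, the rectangles of length in $[\theta_{s+1},\theta_s)$ have area at most $2\eps m$. Set them aside. Let $u=\eps\theta_s$ and $\nu=\eps u$. The rectangles of length at least $\theta_s$ are kept, and those of length below $\theta_{s+1}=\eps\nu$ are fine. Also set aside each fine rectangle whose interval has a multiple of $u$ in its interior. These have area at most $(2/u)\,m\,\eps\nu\le2\eps m$.

The kept rectangles start and end at multiples of~$u$. A \emph{pocket} is a maximal block of consecutive processors that they leave free during a period $[iu,(i+1)u)$. Each remaining fine rectangle lies in one pocket.

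Apply Lemma~\ref{lem:filler} to the fine rectangles of all non-tiny jobs, and remove those of the tiny jobs. Give glued jobs to each pocket until their area reaches the area removed from it, or none are left. Set the other glued jobs aside. The total area set aside is still $O(\eps m)$.

A pocket of width $c$ now has fillers of area at most $cu+2\lambda$, width at most $1+\eps c$, and length at most~$\nu$. By~\ref{t:nfdh} they fit into time $(u+2\lambda)/(1-\eps)+\nu\le(1+4\eps)u$. So all pockets can be filled after stretching the time axis by $1+4\eps$. Append the rectangles set aside by~\ref{t:nfdh}, and align the layout.
\end{proof}

Fix this~$\lambda$, so that $|\Lambda|=O(E^2L)$. As before, let $T$ be the number of aligned intervals in $[0,2]$ with length in~$\Lambda$.

\subsection{Permuting the Processors}

We will describe each processor by a set of labels for the rectangles it works on. In a sequence of such sets, a \emph{run} of a label is a maximal block of consecutive sets that contain it. Let $M=E!$ and $\psi(r)=(2^r+1)M^{2^r}$.

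\begin{lemma}\label{lem:words}
Every finite sequence of subsets of a set of at most $r$ labels can be permuted such that
\begin{enumerate}
\item each label has at most $\psi(r)$ runs,
\item a label that had a single run still has a single run, and
\item if all runs of a label had lengths divisible by some $k\le E$, they still do.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $R=2^r$ different sets. Mark the first occurrence of each. Suppose that $M^R$ consecutive entries are unmarked. Two of the $M^R+1$ prefixes of this block contain each set equally often modulo~$M$. So there is a non-empty sub-block in which each set occurs a multiple of $M$ times. Delete it, and repeat as long as possible. Fewer than $(R+1)M^R$ entries remain. Now reinsert all deleted copies of each set directly after its marked occurrence.

Neither deleting entries nor repeating an entry increases the number of runs of a label. This proves (i) and~(ii).

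All runs of a label have lengths divisible by $k$ exactly if the following counts are divisible by~$k$: the total number of its occurrences, and the number of its occurrences before each entry that lacks the label. For entries that are not deleted, our operations change these counts by multiples of~$M$. A reinserted entry that lacks the label has the same count as its marked copy. Since $k$ divides~$M$, (iii) follows.
\end{proof}

\subsection{Bounding the Number of Boxes}

A \emph{box} occupies a block of consecutive processors during an aligned interval. It is either a bin or a row of seats of equal width.

\begin{lemma}\label{lem:boxes}
There is a computable number $\beta=\beta(\eps)$ with the following property. One can place at most $\beta$ non-overlapping boxes on the $m$ processors, ending by time $\OPT+O(\eps)$, such that \eqref{eq:lp} is feasible. Here the bins on each interval form one pool, with a threshold in~$\Gamma$.
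\end{lemma}

\begin{proof}
Take the layout of Lemma~\ref{lem:scales-c}. Define a decreasing sequence by
\[
  \eta_0=1,\qquad \psi_s=\psi\bigl(T(E+1/\eta_s)\bigr),\qquad \eta_{s+1}=\frac{\eps}{\psi_s+1/\eta_s}.
\]
For each interval $I$ that carries wide rectangles, let $A_I$ be their total width and $k_I$ their largest width. With respect to an index~$s$, a wide rectangle of width $k$ on $I$ is \emph{huge} if $k>\eta_sA_I$, \emph{small} if $k\le\eta_{s+1}A_I$, and \emph{medium} otherwise.

\emph{Choosing the index.}
Call $s$ bad for $I$ if the medium rectangles on $I$ have total width above $\eps k_I$. We show that some index below a computable bound is bad for no interval.

Let $s_I$ be the least index with $k_I>\eta_{s_I}A_I$. If $s+1<s_I$, then $I$ has no medium rectangles, so $s$ is not bad for~$I$. If $s_I\le a$, then $A_I<k_I/\eta_a$. A rectangle is medium for at most one index, so in this case at most $E/\eta_a$ indices are bad for~$I$.

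Set $a_0=0$ and $a_{i+1}=a_i+TE/\eta_{a_i}+2$. One of the $T+1$ ranges $(a_i,a_{i+1}]$ with $0\le i\le T$ contains no~$s_I$. Consider the $TE/\eta_{a_i}+1$ indices strictly between $a_i$ and $a_{i+1}$. None of them is bad for an interval with $s_I>a_{i+1}$. At most $TE/\eta_{a_i}$ of them are bad for some interval with $s_I\le a_i$. Hence one of them is bad for no interval. Fix this index $s\le a_{T+1}$.

\emph{Permuting.}
Give each huge rectangle a label of its own. Give the other wide rectangles on $I$ the label $(I,*)$, and the narrow rectangles of width $k$ on $I$ the label $(I,k)$. This uses at most $T(E+1/\eta_s)$ labels. Apply Lemma~\ref{lem:words} to the sequence of processors.

Each run, taken during the interval of its label, is a rectangular region. These regions do not overlap, since the labels of one processor have disjoint intervals. The total width of the runs of each label is unchanged. Each huge rectangle still has a single run. The runs of $(I,k)$ have widths divisible by~$k$, so we turn them into rows of seats of width~$k$. They provide a seat for each narrow rectangle.

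\emph{Placing the wide jobs.}
Fix an interval~$I$ with $A_I>0$. The runs for its wide rectangles have total width~$A_I$, and there are at most $\psi_s+1/\eta_s$ of them. Put a seat of width $k^-$ for each huge rectangle at the left end of its run. If there are medium rectangles, the widest rectangle on $I$ is huge, because otherwise $s$ would be bad for~$I$. Its compression frees at least $4\eps k_I$ processors. This is enough to put seats of width $k^-$ for all medium rectangles next to its seat.

If there are small rectangles, the unused non-empty remainders of the runs become the bins of a pool. Its threshold $\kappa$ is the largest compressed width of a small rectangle, so $\kappa\le\eta_{s+1}A_I$. The compressed widths of all wide rectangles on $I$ sum to at most $(1-4\eps)A_I$. Thus the total width of the bins exceeds the total compressed width of the small rectangles by at least $4\eps A_I$. The capacity of the pool falls short of the total width of its bins by at most
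\[
  2\kappa\,(\psi_s+1/\eta_s)\le2\eps A_I .
\]
So the pool has enough capacity for the small rectangles. By \eqref{eq:compress}, the program \eqref{eq:lp} is feasible.

Each interval carries at most $E\psi_s$ rows of narrow seats, $1/\eta_{s+1}$ single seats, and $\psi_s+1/\eta_s$ bins. Since $s\le a_{T+1}$, this gives a computable bound~$\beta$.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:contiguous}]
We begin as in Algorithm~\ref{alg:main}, with the value of $\lambda$ from Lemma~\ref{lem:scales-c}. We then enumerate all ordered lists of at most $\beta$ boxes. For each box we choose its interval and whether it is a bin or a row of seats. For each row we choose the seat width in~$\Gamma$, and for each interval with bins a threshold in~$\Gamma$. There are $(T|\Gamma|)^{O(\beta)}$ such choices.

For each list we solve a mixed integer program. Box $i$ has two non-negative integer variables $x_i$ and~$o_i$. Its width $w_i$ is $x_i$ for a bin, and $kx_i$ for a row of seats of width~$k$. It occupies the processors $o_i+1,\dots,o_i+w_i$. We require $o_i+w_i\le m$, and $o_i+w_i\le o_{i'}$ whenever $i<i'$ and the two intervals intersect. We add the constraints \eqref{eq:lp}, in which $n_{k,\ell}$ and $C_\pi$ are linear functions of the~$x_i$.

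Among the feasible lists we take one whose last interval ends earliest. By Lemma~\ref{lem:assign} we can fill its boxes, and stretching by $\sigma$ yields a contiguous schedule. The boxes of Lemma~\ref{lem:boxes}, ordered by their leftmost processors, form a feasible list. So the makespan is $\OPT+O(\eps)$.

Each program has at most $2\beta$ integer variables. By~\ref{t:milp}, solving all of them takes time $K(\log4m)^r(\log2n)^{O(1)}$, where $K$ and $r$ are computable from~$\eps$. By~\eqref{eq:absorb} this is $f(1/\eps)+O(n)$. The other steps take time $O(n\log\log m\,(E^2L^2+\log\log m))$, by \eqref{eq:types} and $|\Lambda|=O(E^2L)$.
\end{proof}

\section*{Conclusion}

Monotone moldable jobs admit an EPTAS whose running time is linear in the number of jobs, with or without the requirement of consecutive processors. The main remaining question is the exact dependence on~$\eps$. For sequential jobs, time $2^{O((1/\eps)\log(1/\eps))}+O(n)$ suffices~\cite{J26}, and we could neither reach nor rule out time $2^{\eps^{-1}\polylog(1/\eps)}+n^{O(1)}$ for moldable jobs. Our exponent is quadratic for two separate reasons: the dynamic program tracks about $\eps^{-2}$ shapes, and the integer program has about $\eps^{-2}$ slots. For contiguous schedules, it is open whether a single exponential dependence on $1/\eps$ is possible.

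\end{document}
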